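\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Bounded Generation for $\SL_d(\Lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

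\begin{document}
\maketitle

\begin{abstract}
Avni and Meiri proved that elementary matrices boundedly generate $\SL_d(\Lambda)$, $d\ge3$, for certain orders $\Lambda$ in division algebras over number fields. We reduce their theorem to the commutative case by a direct matrix argument, which also removes two hypotheses and gives a uniform bound.
\end{abstract}

\section{Introduction}

A subset $X$ of a group $\Gamma$ boundedly generates $\Gamma$ if, for some $N$, all elements of $\Gamma$ are words of length at most $N$ in $X\cup X^{-1}$. The basic arithmetic example is due to Carter and Keller \cite{CK}: the elementary matrices boundedly generate $\SL_d$ of the ring of integers of a number field when $d\ge3$. Similar results hold for higher rank Chevalley groups \cite{Tav} and for many isotropic orthogonal groups \cite{ER}. In contrast, an anisotropic arithmetic group is not a product of finitely many cyclic subgroups unless it is virtually abelian \cite{CRRZ}.

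Avni and Meiri \cite{AM} treated special linear groups over orders in division algebras. They pass to an ultrapower, complete it in two topologies, and show that the resulting metaplectic extension splits by computing Steinberg symbols. In this note we replace that construction by an identity between $2\times2$ matrices and the Chinese Remainder Theorem. We prove the following form of their result.

\begin{theorem}\label{thm:main}
Let $D$ be a central division algebra of degree $n$ over a number field $F$, let $O\subseteq F$ be the ring of $S$-integers for a finite set of places $S$, and let $\Lambda$ be an $O$-order in $D$. Suppose that:
\begin{enumerate}[(1)]
\item Every archimedean place, and some finite place, belongs to $S$.
\item $\Lambda_v\cong M_n(O_v)$ as $O_v$-algebras, for all $v\notin S$.
\end{enumerate}
Then, for $d\ge3$, every element of $\SL_d(\Lambda)$ is a product of at most $N$ elementary matrices, where $N$ depends only on $d$, $n$, and $[F:\Q]$.
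\end{theorem}

\begin{remark}
The main theorem of \cite{AM} has two more hypotheses: that $\Lambda$ is $O$-free and that elementary matrices generate $\SL_3(\Lambda)$. We need neither.
\end{remark}

\noindent{\bf Sketch of the proof:}
Write $g\in\SL_d(\Lambda)$ as a product of boundedly many commutators of matrices $x_i$ over $D$. The $x_i$ have denominators at a finite set of primes $T$. Choose a subfield $K\subseteq D$ whose completion at each prime of $T$ contains an idempotent of rank one. After enlarging the matrices and conjugating, we can approximate the $x_i$ at $T$ by matrices $y_i$ over $K$ that are integral at all other primes. Replacing the $x_i$ by the $y_i$ changes $g$ only by boundedly many \emph{integral} commutators, because each error occurs once with each sign. The new product has entries in the commutative ring $K\cap\Lambda$, where bounded generation is known.

\medskip
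The idea of descending to a varying subfield and applying the uniform bound of Carter, Keller, and Paige \cite{Mor} is taken from \cite{AM}, where the choice of subfield is adapted from Prasad and Raghunathan \cite{PR}. Our approximation argument was suggested by excision in the localization sequence of $K$-theory \cite{Kar}, which we do not use. Like \cite{AM}, we need a bounded version of Wang's theorem \cite{Wan}. It is quoted there as a result attributed to Draxl in \cite{DV}, with a warning that the reference could not be traced, so we include a proof.

\begin{notation}
Rings are associative and unital. We identify $g$ with $\diag(g,1)$ and put $\GL(R)=\bigcup_m\GL_m(R)$. The elementary matrices $e_{i,j}(a)$ in $\GL_m(R)$ generate the subgroup $\El_m(R)$. Over $D$, its completions, and their orders, $\SL_m$ is the group of invertible matrices of reduced norm one. A subscript $v$ on an $O$-algebra denotes tensoring with $O_v$. We write $[x,y]=xyx^{-1}y^{-1}$ and
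\[
w_c(x_1,\dots,x_{2c})=[x_1,x_2]\cdots[x_{2c-1},x_{2c}].
\]
\end{notation}

\section{Commutators}

\subsection{Length and stability}

The following length controls both the number of commutators and the size of the matrices.

\begin{definition}
For $g\in\GL(R)$, let $\ell_R(g)$ be the least $c\ge1$ such that $g$ is a product of $c$ commutators of elements of $\GL_c(R)$. If there is no such $c$, let $\ell_R(g)=\infty$.
\end{definition}

We use these immediate facts freely:
\begin{itemize}
\item $\ell_R(gh)\le\ell_R(g)+\ell_R(h)$ and $\ell_R(g^{-1})=\ell_R(g)$. Conjugation by $R^\times$ preserves the length, and ring homomorphisms do not increase it.
\item Under the identification $\GL(M_r(R))=\GL(R)$, we have $\ell_{M_r(R)}\le\ell_R\le r\,\ell_{M_r(R)}$.
\item For $m\ge3$, every elementary matrix in $\GL_m(R)$ is a commutator in $\GL_m(R)$. For $u\in R^\times$, the matrix $\diag(u,u^{-1})$ is the commutator of $\diag(u,1)$ with a permutation matrix.
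\end{itemize}

A ring $R$ has stable range at most $2$ if, whenever $k\ge2$ and $\sum_{i=0}^kRa_i=R$, there are $b_i\in R$ with $\sum_{i=1}^kR(a_i+b_ia_0)=R$. This property passes to arbitrary direct products of rings.

\begin{theorem}\label{thm:stability}\leavevmode
\begin{enumerate}[(1)]
\item {\rm(Bass \cite[Theorem 11.1]{Bas})} An $O$-algebra that is finitely generated as an $O$-module has stable range at most $2$.
\item {\rm(Vaserstein \cite{Vas})} If $R$ has stable range at most $2$ and $d\ge3$, then $\GL_d(R)/\El_d(R)\to K_1(R)$ is injective. That is, every $g\in\GL_d(R)$ with $\ell_R(g)<\infty$ lies in $\El_d(R)$.
\end{enumerate}
\end{theorem}

A standard use of product rings (cf.\ \cite{DV}) makes this quantitative.

\begin{corollary}\label{cor:stability}
For $d\ge3$ and $c\ge1$ there is $N$ with the following property. If $R$ has stable range at most $2$, then every $g\in\GL_d(R)$ with $\ell_R(g)\le c$ is a product of $N$ elementary matrices in $\GL_d(R)$.
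\end{corollary}

\begin{proof}
Otherwise, choose a counterexample $(R_N,g_N)$ for every $N$. The ring $R=\prod_NR_N$ has stable range at most $2$, and $g=(g_N)_N\in\GL_d(R)$ satisfies $\ell_R(g)\le c$. By Theorem \ref{thm:stability}, $g$ is a product of some number $N$ of elementary matrices. Then so is $g_N$, a contradiction.
\end{proof}

\subsection{Perturbation}

The next lemma rests on Vaserstein's well-known identity relating $1+ab$ and $1+ba$.

\begin{lemma}\label{lem:conj}
Let $R\subseteq R'$ be rings, let $t\in R$ be central in $R'$, and let $p\in(R')^\times$ satisfy $tp^{\pm1}\in R$. If $\eps\in R^\times\cap(1+t^2R)$, then $p\eps p^{-1}=\gamma\eps$ with $\gamma\in R^\times$ and $\ell_R(\gamma)\le5$.
\end{lemma}

\begin{proof}
Write $\eps=1+t^2z$, and consider the elements $a=tp$ and $b=ztp^{-1}$ of $R$. Then $\eps=1+ba$, and $\delta:=p\eps p^{-1}=1+ab$ has the inverse $1-a\eps^{-1}b\in R$. Likewise, $\eps^{-1}=1-b\delta^{-1}a$. Hence
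\[
\begin{pmatrix}\delta&0\\0&\eps^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\-b\delta^{-1}&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&-\delta^{-1}a\\0&1\end{pmatrix}.
\]
Multiplying on the right by $\diag(\eps^{-1},\eps)$ expresses $\gamma=\delta\eps^{-1}$ as a product of five commutators in $\GL_3(R)$.
\end{proof}

\begin{proposition}\label{prop:perturb}
Let $s$ be a central non-zero-divisor of a ring $R$, and let $x_1,\dots,x_{2c}\in R[1/s]^\times$. There is $\nu\ge1$ such that, for all $\eps_1,\dots,\eps_{2c}\in R^\times\cap(1+s^\nu R)$, the element
\[
\gamma=w_c(\eps_1x_1,\dots,\eps_{2c}x_{2c})\,w_c(x_1,\dots,x_{2c})^{-1}
\]
lies in $R^\times$ and satisfies $\ell_R(\gamma)\le21c$.
\end{proposition}

\begin{proof}
We have $[\eps_1x_1,\eps_2x_2]=\eps_1x_1\eps_2x_2x_1^{-1}\eps_1^{-1}x_2^{-1}\eps_2^{-1}$, and similarly for the other commutators. Moving all the letters $x_i^{\pm1}$ to the right gives
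\[
\gamma=\prod_{j=1}^{4c}p_j\eta_jp_j^{-1},
\]
where $\eta_1,\dots,\eta_{4c}$ are the successive letters of the word $w_c(\eps_1,\dots,\eps_{2c})$, and each $p_j$ is an initial segment of the word $w_c(x_1,\dots,x_{2c})$. The $p_j$ do not depend on the $\eps_i$. Choose $\mu\ge1$ with $s^\mu p_j^{\pm1}\in R$ for all $j$, and take $\nu=2\mu$.

Since $R^\times\cap(1+s^\nu R)$ is a group, Lemma \ref{lem:conj} gives $p_j\eta_jp_j^{-1}=\gamma_j\eta_j$ with $\gamma_j\in R^\times$ and $\ell_R(\gamma_j)\le5$. Moving the $\eta_j$ to the right, we see that $\gamma$ is a product of $4c$ conjugates of the $\gamma_j$ by elements of $R^\times$, followed by $w_c(\eps_1,\dots,\eps_{2c})$. Thus $\ell_R(\gamma)\le20c+c$.
\end{proof}

\section{Two arithmetic bounds}

This section collects the number theory that we need. Both bounds are essentially known.

\subsection{Commutative orders}

\begin{theorem}\label{thm:commutative}
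Let $K$ be a number field and let $m\ge3$.
\begin{enumerate}[(1)]
\item {\rm(Carter--Keller--Paige \cite[Corollary 3.13]{Mor})} If $B$ is a localization of a $\Z$-order in $K$, then every element of $\El_m(B)$ is a product of a number of elementary matrices that is bounded in terms of $m$ and $[K:\Q]$.
\item {\rm(Bass--Milnor--Serre \cite[Theorems 3.6 and 4.1]{BMS})} Let $A$ be the ring of $S'$-integers of $K$, where the finite set $S'$ contains the archimedean places and a finite place. For every non-zero ideal $\mathfrak q\lhd A$, the congruence subgroup $\SL_m(A;\mathfrak q)$ is generated by the $\El_m(A)$-conjugates of the matrices $e_{i,j}(b)$ with $b\in\mathfrak q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:commutative}
Let $O$ be as in Theorem \ref{thm:main}, let $B$ be an $O$-order in a finite field extension $K$ of $F$, and let $m\ge3$. Then $\ell_B$ is bounded on $\SL_m(B)$ in terms of $m$ and $[K:\Q]$.
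\end{corollary}

\begin{proof}
Let $O_F$ and $O_K$ be the rings of integers. By finiteness of the class number, $O=O_F[1/a]$ for some $a\in O_F$, so $B=(B\cap O_K)[1/a]$ is a localization of a $\Z$-order. By Theorem \ref{thm:commutative}(1), it suffices to show that $\SL_m(B)=\El_m(B)$.

Let $A$ be the integral closure of $O$ in $K$. Choose $0\ne t\in O$ with $tA\subseteq B$, and put $\mathfrak q=t^3A\subseteq t^2B$. The commutative ring $B/\mathfrak q$ is finite, so $\SL_m(B/\mathfrak q)=\El_m(B/\mathfrak q)$, and therefore $\SL_m(B)=\El_m(B)\SL_m(A;\mathfrak q)$. By Lemma \ref{lem:conj} for $M_m(B)\subseteq M_m(A)$, each generator of $\SL_m(A;\mathfrak q)$ given by Theorem \ref{thm:commutative}(2) has finite length over $B$. It therefore lies in $\El_m(B)$, by Theorem \ref{thm:stability}.
\end{proof}

\subsection{Simple algebras}

We follow the classical proof of Wang's theorem \cite{Wan} and keep track of lengths. It relies on the Hasse--Schilling--Maass theorem \cite[Theorem 33.15]{Rei}: if $C$ is a central simple algebra over a number field $L$, then $\Nrd(C^\times)$ consists of the elements of $L^\times$ that are positive at all real places where $C$ ramifies.

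\begin{theorem}\label{thm:Wang}
Let $A$ be a central simple algebra of degree $n$ over a number field $k$. If $u\in A$ and $\Nrd(u)=1$, then $\ell_A(u)$ is bounded in terms of $n$ alone.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $k$ simultaneously. The case $n=1$ is trivial, so let $n>1$. In this proof, all bounds depend only on $n$.

\smallskip
\emph{Case 1: $A=M_r(A')$, where $A'$ is a division algebra and $r>1$.}
Boundedly many elementary operations reduce $u$ to $\diag(u',1,\dots,1)$, where $u'\in A'$ has reduced norm one. Apply the induction hypothesis to $u'$.

\smallskip
\emph{Case 2: $A$ is a division algebra, and $u$ commutes with a subfield $L\subseteq A$ that is a non-trivial cyclic extension of $k$.}
Let $\sigma$ generate $\Gal(L/k)$. The centralizer $C$ of $L$ is a central division algebra over $L$ of degree less than $n$, and is Brauer equivalent to $A\otimes_kL$. On $C$ we have $\Nrd_A=N_{L/k}\circ\Nrd_C$. By Hilbert's Theorem 90, $\Nrd_C(u)=z/\sigma(z)$ for some $z\in L^\times$.

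Let $\Sigma$ be the set of real embeddings of $L$ at which $C$ ramifies. Since $C$ is equivalent to $A\otimes_kL$, this set is stable under $\rho\mapsto\rho\sigma$. For $\rho\in\Sigma$ we have $\rho(\Nrd_C(u))>0$, so $\rho(z)$ and $\rho\sigma(z)$ have the same sign. That sign thus depends only on $\rho|_k$. After multiplying $z$ by an element of $k^\times$ with suitable signs, we may assume that $\rho(z)>0$ for all $\rho\in\Sigma$. Then $z=\Nrd_C(x)$ for some $x\in C^\times$.

By the Skolem--Noether theorem, conjugation by some $y\in A^\times$ induces $\sigma$ on $L$. It preserves $C$, and $\Nrd_C(yxy^{-1})=\sigma(z)$. Hence $u[y,x]\in C$ and $\Nrd_C(u[y,x])=1$. By induction, $\ell_A(u)\le\ell_C(u[y,x])+1$ is bounded.

\smallskip
\emph{Case 3: $A$ is any division algebra.}
Let $K$ be a maximal subfield containing $u$, with Galois closure $\widetilde K$ over $k$. For each prime $p\le n$, let $k_p$ be the fixed field of a Sylow $p$-subgroup of $\Gal(\widetilde K/k)$. Put $m_p=[k_p:k]$ and $A_p=A\otimes_kk_p$.

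If $A_p$ is not a division algebra, Case 1 applies to $u\otimes1\in A_p$. Otherwise, $K\otimes_kk_p$ is a field, isomorphic to $Kk_p\subseteq\widetilde K$ and of degree $n>1$ over $k_p$. Every proper subgroup of the $p$-group $\Gal(\widetilde K/k_p)$ lies in a normal subgroup of index $p$. So this field contains a cyclic extension of $k_p$ of degree $p$, and Case 2 applies. Either way, $\ell_{A_p}(u\otimes1)$ is bounded.

The regular representation of $k_p$ over $k$ embeds $A_p$ in $M_{m_p}(A)$ and sends $u\otimes1$ to $\diag(u,\dots,u)$. This matrix differs from $\diag(u^{m_p},1,\dots,1)$ by $m_p-1$ commutators of the form $\diag(u,1,\dots,u^{-1},\dots,1)$. As $m_p$ divides $n!$, the length $\ell_A(u^{m_p})$ is bounded. Finally, $p\nmid m_p$, so the $m_p$ have greatest common divisor $1$. Thus $\sum_pa_pm_p=1$ with bounded integers $a_p$, and $u=\prod_p(u^{m_p})^{a_p}$ has bounded length.
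\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $g\in\SL_d(\Lambda)$. From here on, ``bounded'' means bounded in terms of $d$, $n$, and $[F:\Q]$. By Theorem \ref{thm:stability}(1) and Corollary \ref{cor:stability}, it suffices to bound $\ell_\Lambda(g)$.

\medskip
\noindent{\bf Step A:} We write $g$ in terms of commutators over $D$. By Theorem \ref{thm:Wang} for $M_d(D)$, there is a bounded $c\ge d$ such that $g$ is a product of $c$ commutators in $\GL_c(D)$. Put $r=3c$. Since $[x,y]=[\diag(x,x^{-1},1),\diag(y,1,y^{-1})]$, we get
\[
g=w_c(x_1,\dots,x_{2c}),\qquad x_i\in\SL_r(D).
\]
Choose $0\ne s\in O$ such that all the $x_i^{\pm1}$ have entries in $\Lambda[1/s]$, and let $T$ be the finite set of places $v\notin S$ at which $s$ is not a unit. Put $m=rn$ and $R=M_m(\Lambda)$. View the $x_i$ as elements of $R[1/s]^\times$, and let $\nu$ be given by Proposition \ref{prop:perturb}.

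\medskip
\noindent{\bf Step B:} We choose a subfield. By the Chinese Remainder Theorem, there is $\theta\in\Lambda$ whose image in $\Lambda/\mathfrak p_v\Lambda\cong M_n(O/\mathfrak p_v)$ is an idempotent of rank one for every $v\in T$. Let
\[
K=F(\theta),\qquad B=K\cap\Lambda.
\]
Since $D$ is a division algebra, $K$ is a field with $[K:F]\le n$, and $B$ is an $O$-order in $K$.

For $v\in T$, the ring $B_v$ is closed in $\Lambda_v$ and contains $\theta$. Iterating $t\mapsto3t^2-2t^3$ from $t=\theta$ converges to an idempotent $f_v\in B_v$ congruent to $\theta$ modulo $\mathfrak p_v\Lambda_v$. Its image and kernel in $O_v^n$ are free of ranks $1$ and $n-1$. We may therefore identify $\Lambda_v$ with $M_n(O_v)$ in such a way that $f_v=\diag(1,0,\dots,0)$.

\medskip
\noindent{\bf Step C:} We conjugate the $x_i$ into $\El_m(K_v)$, for each $v\in T$. Index the rows and columns of $M_m(D_v)=M_{mn}(F_v)$ by the pairs $(a,b)$ with $1\le a\le m$ and $1\le b\le n$. The two sets
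\[
I=\{(a,b)\mid a\le r\},\qquad J=\{(a,b)\mid b=1\}
\]
both have $m$ elements. Let $G_I$ and $G_J$ be the copies of $\SL_m(F_v)$ that act on these coordinates and fix the remaining basis vectors. Then $G_I=\SL_r(D_v)$ contains every $x_i$. The group $G_J$ is generated by the matrices $e_{a,a'}(\lambda f_v)$ with $\lambda\in F_v$, so it is contained in $\El_m(K_v)$. Choose a signed permutation matrix $\tau_v$ of determinant one with $\tau_vG_I\tau_v^{-1}=G_J$. Then
\[
\tau_vx_i\tau_v^{-1}\in\El_m(K_v),\qquad \tau_v\in\SL_{mn}(O_v)=\El_m(\Lambda_v).
\]
The last equality holds because $\SL_{mn}(O_v)$ is generated by elementary matrices, and each of these either lies in $\El_m(\Lambda_v)$ or is a commutator of two that do.

\medskip
\noindent{\bf Step D:} We approximate. By the Chinese Remainder Theorem, $\Lambda$ is dense in $\prod_{v\in T}\Lambda_v$ and $B[1/s]$ is dense in $\prod_{v\in T}K_v$. Approximating one elementary factor at a time, we see that $\El_m(\Lambda)$ is dense in $\prod_{v\in T}\El_m(\Lambda_v)$ and $\El_m(B[1/s])$ is dense in $\prod_{v\in T}\El_m(K_v)$.

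Choose $\tau\in\El_m(\Lambda)$ close to $(\tau_v)_v$ and $y_i\in\El_m(B[1/s])$ close to $(\tau_vx_i\tau_v^{-1})_v$, and put
\[
\eps_i=\tau^{-1}y_i\tau x_i^{-1}\in R[1/s]^\times.
\]
If the approximations are good enough, then $\eps_i^{\pm1}\in1+s^\nu R_v$ for all $v\in T$. The same holds for $v\notin S\cup T$, where $s$ is a unit. Hence $\eps_i\in R^\times\cap(1+s^\nu R)$.

\medskip
\noindent{\bf Step E:} Let $h=w_c(y_1,\dots,y_{2c})\in\SL_m(K)$. By Proposition \ref{prop:perturb},
\[
\tau^{-1}h\tau=w_c(\eps_1x_1,\dots,\eps_{2c}x_{2c})=\gamma g,
\qquad \gamma\in R^\times,\quad \ell_R(\gamma)\le21c.
\]
In particular, $h=\tau\gamma g\tau^{-1}$ has entries in $\Lambda$ as well as in $K$, so $h\in\SL_m(B)$. By Corollary \ref{cor:commutative}, $\ell_B(h)$ is bounded. Since $g=\gamma^{-1}\tau^{-1}h\tau$ and $\tau\in R^\times$, we conclude that
\[
\ell_\Lambda(g)\le m\,\ell_R(g)\le m\bigl(21c+\ell_B(h)\bigr)
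\]
is bounded. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
It follows that $\SL_d(\Lambda)$ is a product of finitely many cyclic subgroups. Indeed, write $O=O_F[1/a]$, and let $\Lambda_0$ be the $O_F$-span of a finite set of $O$-module generators of $\Lambda$. Then $\Lambda_0$ is a finitely generated abelian group and $\Lambda=\bigcup_ka^{-2k}\Lambda_0$. So every $e_{i,j}(\lambda)$ is conjugate into $e_{i,j}(\Lambda_0)$ by a power of the diagonal matrix with $a$ in position $i$, $a^{-1}$ in position $j$, and $1$ elsewhere.
\end{remark}

\end{document}
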